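\documentclass[1p,preprint]{elsarticle}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\begin{frontmatter}

\title{Excitable dynamics on a Watts-Strogatz network: the exact extinct-active frontier at large coordination number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the extinct-active frontier of the stochastic Greenberg-Hastings model on a small-world network of large average coordination number $K$. Simulations suggested that the critical transmission probability satisfies $r_cK=a_p$, with $a_p$ a stretched exponential in $p/(1-p)$, where $p$ is the rewiring probability. We prove that for every $p>0$ the product $r_cK$ converges, as $K\to\infty$, to the unique root $a_c$ of $ap\,\chi(a,p)=1$, where $\chi$ is the mean cluster size of a continuum directed percolation. Below the frontier, a network of $N$ nodes becomes extinct in a mean time of order at most $N/K$. Above it, the network stays active for a time exponential in $N/K$, and we obtain the exact equation for its activity. We prove that $a_c$ decreases strictly with disorder and that $a_c=1+\frac13(1-p)^4+\frac{23}{120}(1-p)^6+O((1-p)^7)$. Thus the mean field value $1$ is correct only for a fully rewired network, and the limiting frontier is not a stretched exponential.
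\end{abstract}

\end{frontmatter}

Whether activity persists on a network is a central question for epidemics, heart tissue and the brain, and networks of excitable units have their widest dynamic range at the point where persistence begins \cite{KC}. The model of Watts and Strogatz (WS) \cite{WS} is a natural setting in which to ask how this point depends on disorder. Reyes \cite{Reyes} studied the question numerically for Greenberg-Hastings (GH) dynamics \cite{GH}. In this work we answer it exactly in the limit of large coordination number, for any nonzero amount of disorder.

The WS network has $N$ nodes on a ring and, for even $K$, starts with the edges $(i,i+j)$, $1\le j\le K/2$. Each edge is independently {\it kept} with probability $q=1-p$. Otherwise its end $i+j$ is moved to a uniformly chosen node, and it becomes a {\it shortcut}. Loops and repetitions of an edge are ignored. The network is drawn once and stays fixed during the dynamics.

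In the GH model all nodes are updated simultaneously by three rules:
\begin{itemize}
\item An {\it excited} node becomes {\it passive}.
\item A passive node becomes {\it susceptible}.
\item A susceptible node with one or more excited neighbours becomes excited with probability $r$. In every other case it stays susceptible.
\end{itemize}
As in \cite{Reyes}, the initial states are independent and uniform. We write $\xi_t$ for the set of excited nodes and $F_t=|\xi_t|/N$ for the activity. The critical transmission probability is
\[
r_c(K,p)=\inf\{r:\ \limsup_{t\to\infty}\ \limsup_{N\to\infty}\E F_t>0\}.
\]

For a similar model on regular lattices, Berry and Fat\`es \cite{BF} obtained $r_cK=1$ in a mean field approximation and $r_cK\approx2$ in simulations. Reyes \cite{Reyes} fitted simulations with $N=1000$ and $4\le K\le64$ to
\begin{equation}\label{fit}
r_cK=\Delta\exp[-(x/\tau)^\beta]+a_1,\qquad x=p/(1-p).
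\end{equation}
Later work on this model \cite{RL,GHWS} and on weighted variants \cite{Almeira} is, as far as we know, numerical or based on mean field approximations. The closest rigorous results concern contact processes. Penrose \cite{Penrose} showed that the long-range threshold contact process on a lattice has a critical point governed by a continuum percolation, an idea that we use below. Durrett and Jung \cite{DJ} treated a small world with exactly one shortcut per node, and obtained exponentially long survival after adding infections to freshly chosen random nodes. Nam, Nguyen and Sly \cite{NNS} found the large-degree threshold on locally tree-like random graphs, where it takes its mean field value. These results do not cover the present model, which combines many short loops, unbounded degrees and a dynamics that is not monotone.

Our answer is expressed through the following directed percolation. Take copies of the real line, called layers $0,1,2,\dots$ Layer $0$ contains one point, at the origin. The other layers contain independent Poisson processes of intensity $a$. Two points in consecutive layers, at distance at most $1/2$, are linked with probability $q$, independently of other pairs. Let $Z_j$ be the number of points of layer $j$ reached from the origin by following links forward, and put
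\[
S=\sum_{j\ge0}Z_j,\qquad \chi(a,p)=\E S .
\]
For $0<p\le1$ we define $a_c(p)$ as the unique root of
\begin{equation}\label{ac}
a\,p\,\chi(a,p)=1,
\end{equation}
and for $a>a_c$ we define $\Theta(a,p)$ as the unique positive root of
\begin{equation}\label{state}
\Theta=1-\E\,e^{-ap\Theta S},
\end{equation}
with $e^{-\infty}=0$. Existence and uniqueness are checked below. Equation (\ref{ac}) says that a local outbreak starts, on average, one new outbreak through shortcuts. Criteria of this form are familiar from epidemics with two levels of mixing \cite{BMS} and from the scaling theory of Hastings \cite{Hastings}.

Fix $0<p\le1$ and $a>0$, and set $r=a/K$ and $M=N/K$. We prove three statements.
\begin{itemize}
\item[(A)] The function $a_c$ is continuous and strictly decreasing on $(0,1]$, has a finite limit as $p\to0$, and satisfies
\begin{equation}\label{series}
a_c(p)=1+\frac{q^4}{3}+\frac{23\,q^6}{120}+O(q^7)\qquad(q\to0).
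\end{equation}
\item[(B)] Let $a>a_c(p)$ and $\epsilon>0$. There are $C,c>0$ such that, whenever $K,M\ge C$, with probability at least $1-e^{-cM}$,
\begin{equation}\label{active}
|KF_t-a\Theta(a,p)|\le\epsilon\qquad\text{for all }C\le t\le e^{cM}.
\end{equation}
\item[(C)] Let $a<a_c(p)$. There is $C$ such that, whenever $K,M\ge C$,
\begin{equation}\label{extinct}
\E F_t\le\frac{C}{Kt}\quad(t\ge1),\qquad \E\min\{t:\xi_t=\emptyset\}\le CM .
\end{equation}
This holds for every initial condition and also for every $r<a/K$.
\end{itemize}
There is no upper restriction on $N$, so we may let $N\to\infty$ at fixed large $K$. Hence (B) and (C) give
\begin{equation}\label{limit}
\lim_{K\to\infty}K\,r_c(K,p)=a_c(p).
\end{equation}
The same $r_c$ results if rewirings that create loops or repeated edges are redrawn. At fixed $K$ this alters a bounded expected number of edges, which influence $o(N)$ nodes in any fixed time.

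Below, $C$ and $c$ denote positive constants that may change from line to line and never depend on $K$, $N$ or the realization of the network.

\medskip
We start with the percolation problem and statement (A). For a set of points $X$, let $n_X(y)$ be the number of them within distance $1/2$ of $y$, so that $\int n_X=|X|$. If $X$ is the reached set of one layer, the reached set of the next is Poisson with intensity
\begin{equation}\label{step}
a\,(1-p^{\,n_X(y)})\le aq\,n_X(y).
\end{equation}
Thus $\E Z_j\le(aq)^j$. Each $\E Z_j$ involves only a Poisson number of points in a bounded region. It is continuous in $(a,p)$, nondecreasing in $a$ and nonincreasing in $p$. Summing over the reached points of layer $i$ gives $\E Z_{i+j}\le\E Z_i\,\E Z_j$. Therefore $\chi$ is finite exactly when $\E Z_J<1$ for some $J$, and in that case its series converges uniformly near $(a,p)$. Being also lower semicontinuous, $\chi$ is a continuous map into $[1,\infty]$. The product $ap\chi$ increases strictly with $a$ while it is finite, so (\ref{ac}) has a unique root, continuous in $p$. Since $\chi\ge1$, and $\chi\le1/(1-aq)$ for $a<1$, we have $1\le a_c\le1/p$.

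To see that disorder strictly lowers the frontier, take $p<p'<1$ and $a=a_c(p)$. Write $\chi=\chi(a,p)$ and $\chi'=\chi(a,p')\le\chi$. We use a last-exit decomposition of the kind common in percolation \cite{AN}. Give each eligible pair a strong link with probability $1-p'$, or a weak link with probability $p'-p$, and condition on the cluster $\mathcal C$ formed by strong links. Let $n$ be the number of points of $\mathcal C$ in the previous layer within $1/2$ of a given location. The points outside $\mathcal C$ are Poisson with intensity $a(p')^n\le a$, and the links among them are unconditioned. Those receiving a weak link from $\mathcal C$ have intensity
\[
a\,[(p')^n-p^n]\le a\,(p'-p)\,n .
\]
The inequality is strict where $n\ge2$, a set of positive expected length. Every point of the full cluster outside $\mathcal C$ is reached from one of these points by a path avoiding $\mathcal C$. By the Mecke formula for Poisson processes \cite{LP}, each of them contributes at most $\chi$ on average. Hence
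\[
\chi<\chi'+a(p'-p)\chi'\chi .
\]
Dividing by $\chi\chi'$ and using $1/\chi=ap$, we get $ap'\chi'>1$. So $a_c(p)>a_c(p')\ge1=a_c(1)$.

For weak disorder, put $\chi_0(a)=\chi(a,0)$ and $a_0=\sup\{a:\chi_0(a)<\infty\}$. At $p=0$ and large $a$, the occupied intervals of a grid of mesh $1/4$ form a supercritical oriented site percolation \cite{Durrett}, so $a_0$ is finite. Where the intensity in (\ref{step}) is nonzero, it lies between $aq$ and $a$. Comparison layer by layer then gives
\begin{equation}\label{sandwich}
\chi_0(qa_c)\le\frac1{pa_c}\le\chi_0(a_c).
\end{equation}
The first inequality implies $qa_c\le a_0$. The second then shows that $\chi_0(a_c)\to\infty$ as $p\to0$. Therefore $a_c\to a_0$.

For strong disorder, take $a=a_c$ and $b=aq$, and let $n_t$ be the function $n_X$ for the reached set of layer $t$. By (\ref{step}),
\[
\E Z_{t+1}=b\,\E Z_t-L_t,\qquad L_t=a\,\E\!\int\!\psi(n_t),\qquad \psi(n)=qn-1+(1-q)^n .
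\]
Summing over $t$ gives $(1-b)\chi=1-\sum_tL_t$. Since $L_0=0$ and $\chi=1/(ap)$, we obtain the exact relation
\begin{equation}\label{loss}
a=1+ap\sum_{t\ge1}L_t .
\end{equation}
We have $\psi\ge0$ and, by inclusion-exclusion, $0\le q^2\binom n2-\psi(n)\le q^3\binom n3$.

Consider a branching random walk in which each particle has a Poisson($b$) number of children, displaced uniformly in $[-1/2,1/2]$. Our cluster is obtained by pruning it. A child at $y$ of a retained particle of generation $t$ is deleted, with its descendants, with probability $\psi(n)/(qn)\le qn/2$, where $n=n_t(y)$. Let $\tilde n_t$ refer to the unpruned walk. Classifying pairs by their last common ancestor, $m$ generations back, we find
\[
\E\!\int\!\binom{\tilde n_t}{2}=\frac12\sum_{m=1}^tb^{\,t+m}u_{2m+2}.
\]
Here $u_k\le1$ is the density at zero of a sum of $k$ displacements, with $u_4=2/3$ and $u_6=11/20$. It follows that $a=1+O(q^4)$ and $\sum_{t\ge4}L_t=O(q^7)$. The variable $n_1(y)$ is Poisson with mean $b\phi(y)$, where $\phi(y)=(1-|y|)_+$, so
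\[
L_1=a\int(e^{-qb\phi}-1+qb\phi)=\frac{q^4}3-\frac{q^6}{12}+O(q^8).
\]
For $t=2,3$, let $V$ be the number of particles in generations $1$ to $3$ of the unpruned walk. For each $k$ we have $\E[V^k;V\ge4]=O(q^4)$. A triple in generation $t$ forces $V\ge4$. A pair in generation $t$ can be lost by pruning only if an earlier generation has two particles, which also forces $V\ge4$. Given the walk, the probability of a deletion is at most $qV^2$. Replacing $\psi(n_t)$ by $q^2\binom{\tilde n_t}2$ therefore costs $O(q^7)$, and
\[
L_2+L_3=\frac{aq^2}{2}\,(b^3u_4+b^4u_6+b^4u_4)+O(q^7).
\]
Altogether $\sum_tL_t=q^4/3+q^5/3+21q^6/40+O(q^7)$. Substitution in (\ref{loss}) gives (\ref{series}) and completes the proof of (A).

\medskip
We now turn to the active state (B). The idea is that there are only $e^{O(M\ln K)}$ relevant excited sets, whereas the network is atypical for a given set with probability $e^{-cMK}$. For large $K$, one network is thus typical for all of them at once.

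Place node $v$ at position $v/K$ on a circle of length $M$. For a small $\delta>0$, divide the ring into cells $I$ of between $\delta K$ and $2\delta K$ consecutive nodes, and identify each cell with its arc. Let $\partial X$ be the set of nodes with a neighbour in $X$, and put
\[
\rho(X)=|X|/M,\qquad h_{X,\rho}(y)=1-p^{\,n_X(y)}e^{-p\rho}.
\]
Note that $\rho(\xi_t)=KF_t$. We claim that for large $K$ and $M$, with probability at least $1-e^{-cN}$, the network satisfies
\begin{equation}\label{typical}
\sum_I\Big|\frac{|\partial X\cap I|}{K}-\int_Ih_{X,\rho(X)}\Big|\le\delta M\qquad\text{for all $X$ with }\rho(X)\le2a .
\end{equation}

Fix such a set $X$ and a node $v\notin X$, and let $n=n_X(v/K)$. Each of the $n$ ring edges between $v$ and $X$ fails to join them with probability $p+O(1/K)$. There are $K/2-O(n)$ other edges with fixed end $v$, each landing in $X$ with probability $p|X|/N$. There are $K|X|/2-O(n)$ other edges with fixed end in $X$, each landing on $v$ with probability $p/N$. So
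\[
\Prob(v\notin\partial X)=p^ne^{-p\rho(X)}+O((1+n)/K).
\]
We sum over $v$, using that $n$ has bounded average, that $|X|=O(M)$ and that $n_X$ has $O(M)$ jumps. This shows that the left side of (\ref{typical}) is $O(M/K)$ when each $|\partial X\cap I|$ is replaced by its mean.

For the fluctuations, choose signs $\sigma_I=\pm1$ and let $W=\sum_I\sigma_I|\partial X\cap I|$. Removing an edge changes $W$ by at most $2$, and only if the edge touches $X$. Revealing the edges one by one thus gives a martingale with increments at most $4$ and total conditional variance at most $4\sum_e\Prob(e\text{ touches }X)\le4K|X|\le8aN$. Freedman's inequality \cite{Freedman} gives
\[
\Prob(W-\E W\ge z)\le\exp\Big[-\frac{z^2}{2(8aN+4z)}\Big].
\]
For $z=\delta N/2$ this is $e^{-cN}$. There are at most $2^{M/\delta}(eK/2a)^{2aM}$ choices of signs and of $X$, so a union bound proves (\ref{typical}).

Fix a network satisfying (\ref{typical}), and condition on the state at a time $s\ge1$ with $\rho(\xi_{s-1}),\rho(\xi_s)\le2a$. We compare the next $2T$ steps, for fixed $T$, with a continuum process $Y_j$ on the circle. Use Poisson layers and links as before, but let layer $0$ be $Y_0=\xi_s$. Put $\rho_j=\E\rho(Y_j)$, and declare each point of layer $j+1$ a {\it source}, independently, with probability $1-e^{-p\rho_j}$. Let $Y_{j+1}$ consist of these sources and of the points linked to $Y_j$. Given $Y_j$, it is Poisson with intensity $ah_{Y_j,\rho_j}$.

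For $j\le2T$, the counts of $Y_j$ in cells at mutual distance more than $2T+1$ are independent, and each count is dominated by a Poisson variable. Split the cells into boundedly many such classes and apply Bernstein's inequality to each. This gives $|\rho(Y_j)-\rho_j|\le\delta$ except with probability $e^{-cM}$. Since $|\xi_{s+j}|$ is dominated by a binomial variable of mean $aM$ for $j\ge1$, we may also assume $\rho(\xi_{s+j})\le2a$ at the same cost.

Measure the distance between the two processes by
\[
D_j=\frac1M\int|n_{\xi_{s+j}}-n_{Y_j}|\ \ge\ |\rho(\xi_{s+j})-\rho(Y_j)| .
\]
Given the past, the number of newly excited nodes in $I$ is binomial $(B_I,r)$, where $B_I$ counts the susceptible nodes of $\partial\xi_{s+j}\cap I$. The count of $Y_{j+1}$ in $I$ is Poisson with mean $\mu_I=a\int_Ih_{Y_j,\rho_j}$. At most $4aM$ nodes are not susceptible, and $|h_{X,\rho}-h_{Y,\rho'}|\le|n_X-n_Y|+|\rho-\rho'|$. So (\ref{typical}) gives
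\[
\sum_I|rB_I-\mu_I|\le aM\,(2D_j+2\delta+4a/K).
\]
A Bernoulli($r$) and a Poisson($r$) variable can be coupled with mean absolute difference at most $r^2$. We can therefore couple the two counts, independently for different cells, with mean absolute difference at most $|rB_I-\mu_I|+r^2B_I$.

Now match points within each cell. A matched pair contributes at most $4\delta$ to $MD_{j+1}$, and an unmatched point at most $1$. Thus $MD_{j+1}$ is bounded by a sum of at most $M/\delta$ conditionally independent terms with uniformly bounded exponential moments. By Bernstein's inequality, this sum exceeds its mean by $\delta M$ with probability at most $e^{-cM}$. Outside this event, $D_{j+1}\le2aD_j+C\delta$ for large $K$, with $C$ depending only on $a$. As $D_0=0$, we conclude that, except with probability $e^{-cM}$,
\begin{equation}\label{track}
|KF_{s+j}-\rho_j|\le C_T\,\delta\qquad(j\le2T),
\end{equation}
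where $C_T$ depends only on $a$ and $T$.

It remains to show that $\rho_j$ forgets the starting configuration. By the Mecke formula, $\rho_t/a$ is the probability that a point added at a uniform position of layer $t$ belongs to $Y_t$. For $M>2T+1$, the numbers of its ancestors in layers $t,t-1,\dots,1$ are distributed as $Z_0,\dots,Z_{t-1}$, the point itself included. It belongs to $Y_t$ if one of these is a source. Otherwise it can do so only if $Z_{t-1}>0$. With $Q_t=\exp(-p\sum_{j<t}Z_j\rho_{t-1-j})$, this reads
\begin{equation}\label{dual}
a\,(1-\E Q_t)\le\rho_t\le a\,\big(1-\E[Q_t;Z_{t-1}=0]\big).
\end{equation}
Both bounds increase with the earlier values of $\rho$. Fix $\rho_*>0$. Define $\rho^-_t$ for all $t$ by equality on the left, starting from $\rho_*$, and $\rho^+_t$ by equality on the right, starting from $2a$. Then $\rho^-_t\le\rho_t\le\rho^+_t$ whenever $\rho_*\le\rho_0\le2a$.

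Let $\Phi(\theta)=1-\E e^{-ap\theta S}$. The ratio $\Phi(\theta)/\theta$ decreases strictly from $ap\chi>1$ to $0$, so (\ref{state}) has a unique positive root. Let $\theta_+=\limsup\rho_t^+/a$. In the upper recursion, restrict the expectation to $\{Z_J=0\}$, and let $t\to\infty$ and then $J\to\infty$. This gives $\theta_+\le\Phi(\theta_+)$ if $\theta_+>0$, and so $\theta_+\le\Theta$.

For the lower sequence, choose $J$ with $ap\sum_{j<J}\E Z_j>1$. All $\rho^-_t$ are positive, so a small enough $\theta>0$ satisfies
\[
a\theta\le\min_{t<J}\rho^-_t,\qquad 1-\E\exp\Big(-ap\theta\sum_{j<J}Z_j\Big)\ge\theta .
\]
By induction $\rho_t^-\ge a\theta$ for all $t$. Hence $\theta_-=\liminf\rho^-_t/a$ is positive. Fatou's lemma gives $\theta_-\ge\Phi(\theta_-)$, and so $\theta_-\ge\Theta$. Both sequences therefore converge to $a\Theta$.

We must also check the first two time steps. By (\ref{typical}), $|\partial X|\ge(1-e^{-p\rho(X)}-\delta)N$ whenever $\rho(X)\le2a$. By Hoeffding's inequality and the same union bound over $X$, every such $\partial X$ contains at least $|\partial X|/3-\delta N$ initially susceptible nodes, except with probability $e^{-cN}$. Apply this first to a set of $\lceil aM\rceil$ initially excited nodes, and then to $\xi_1$. An initially susceptible node outside $\xi_1$ is still susceptible at time $1$. So for small $\delta$ and large $K$, except with probability $e^{-cM}$,
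\[
2a\ge\rho(\xi_1)\ge c_1:=\tfrac a4(1-e^{-pa}),\qquad 2a\ge\rho(\xi_2)\ge c_2:=\tfrac a4(1-e^{-pc_1}).
\]
We may assume $\epsilon<a\Theta/2$. Take $\rho_*=\min(c_2,a\Theta/2)$, then $T$ such that $|\rho^\pm_t-a\Theta|\le\epsilon/2$ for $t\ge T$, and then $\delta$ so small that also $C_T\delta\le\epsilon/2$. Starting from $s=2$, (\ref{track}) gives the bound in (\ref{active}) on $[s+T,s+2T]$, and the starting conditions hold again at time $s+T$. Each repetition fails with probability at most $e^{-cM}$. A union bound over $e^{cM/2}$ repetitions proves (B).

\medskip
We come to the extinct state (C). The difficulty is that, for fixed $K$ and large $N$, the network contains rare regions of high connectivity where activity lasts a long time. We have to show that they cannot sustain one another.

Call each {\it site} $(v,t)$ open with probability $r$, independently, and let a susceptible node $v$ with an excited neighbour become excited at time $t$ exactly when $(v,t)$ is open. An open path passes through open sites, moving to a neighbouring node at each time step. Fix a node $o$, take $(o,0)$ to be open, and let $H$ be the number of time levels reached from it by open paths. An excited node at time $t$ is the end of an open path through the times $1,\dots,t$. Time reversal and rotation invariance give $\E F_t\le r\,\Prob(H\ge t)$. Also $\Prob(\xi_t\ne\emptyset)\le N\,\E F_t$, and $H$ increases with $r$. So all of (C) follows from
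\begin{equation}\label{goal}
\E H\le C .
\end{equation}

We first single out the rare regions. Since $ap\chi<1$, we can fix $J\ge1$ and $0<\epsilon<1/3$ with
\[
\E Z_J+a(p+\epsilon)\sum_{j<J}\E Z_j\le1-3\epsilon .
\]
Given the network, let $s_j(v)$ be the mean number of sites at time $j$ reached from an open $(v,0)$ along kept edges only. Put
\[
f(v)=s_J(v)+a(p+\epsilon)\sum_{j<J}s_j(v).
\]
As $K\to\infty$, the open sites within ring distance $JK/2$ of $v$, rescaled by $1/K$, converge to Poisson layers. With probability $1-O(1/K)$ no node in this window is open twice up to time $J$, and then the kept edges between open sites are independent links. The counts are bounded by binomial variables of bounded mean, so they are uniformly integrable. Hence $\E s_j(v)\to\E Z_j$, and $\E f(v)\le1-2\epsilon$ for large $K$ and $M$.

Let $k(v)$ be the number of shortcuts at $v$, and define
\[
g(v)=\big(f(v)-1+2\epsilon\big)_++\big(k(v)/K-p\big)_+ .
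\]
Call $v$ {\it good} if $g(v)\le\epsilon$, and {\it bad} otherwise. A good node has $f(v)\le1-\epsilon$, $k(v)\le(p+\epsilon)K$ and degree at most $3K$. A bad node has degree at most $(2+g(v))K\le CKg(v)$. For a set $U$ we write $g(U)=\sum_{v\in U}g(v)$, and similarly for $f$ and $k$.

Bad nodes are sparse in every connected set, in the following sense. For $\eta>0$ let
\[
\ell=\max_U\big(g(U)-\eta|U|\big)_+,
\]
where $U$ runs over the connected sets containing $o$. We claim that, for large $K$,
\begin{equation}\label{sparse}
\E\,e^{\sqrt K\,\ell}\le2 .
\end{equation}
A connected set of $n$ nodes has a spanning tree, which is specified by the outcomes of $n-1$ edges. The probabilities of all outcomes that produce an edge at a given node sum to at most $K$, and there are at most $4^n$ rooted plane trees. The probabilities of all such specifications therefore sum to at most $(4K)^n$. Condition on one of them, with node set $U$, and take $A\subset U$.

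Let $\mathsf A$ be the adjacency matrix of the unrewired ring and $w=\sum_{i<J}(r\mathsf A)^i1_A$. Since $r\mathsf A$ is symmetric with row sums $a$, we have $\|w\|_\infty\le C$ and $\|w\|_2^2\le Cn$. Changing the outcome of the ring edge $e=\{x,y\}$ affects $f(A)$ only through open ring paths from $A$, of length at most $J$, that use $e$. Counting their mean number, we see that the change is at most $c_e=C(w(x)+w(y))/K$. Thus $c_e\le C/K$ and $\sum_ec_e^2\le Cn/K$. In particular the conditioning shifts the mean of $f(A)$ by at most $Cn/K$. For a function $X$ of independent variables with differences bounded by $c_e$, one has $\E e^{z(X-\E X)}\le\exp(z^2\sum c_e^2/8)$ \cite{McD}. So, under the conditioning,
\[
\E\exp\big[2\sqrt K\,(f(A)-(1-2\epsilon)|A|)\big]\le e^{Cn}.
\]
Next, $k(A)$ is a sum of independent variables with values in $\{0,1,2\}$, and its conditional mean is at most $pK|A|+2n$. Such a sum $X$ satisfies $\E e^{zX}\le\exp[(z+Cz^2)\E X]$ for $0\le z\le1$. Hence
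\[
\E\exp\big[2\sqrt K\,(k(A)/K-p|A|)\big]\le e^{Cn}.
\]
Sum over the $4^n$ choices of the two subsets of $U$ on which the two terms of $g$ are positive, and use the Cauchy-Schwarz inequality. The conditional mean of $e^{\sqrt Kg(U)}$ is then at most $e^{Cn}$. Consequently $\E e^{\sqrt K\ell}\le1+\sum_{n\ge1}(4Ke^{C-\eta\sqrt K})^n$, which proves (\ref{sparse}).

From here on the network is fixed. We shall twice use the following remark. Suppose that an exploration tosses a fresh coin every time it tests a site, even a site tested before, and records the site whenever a coin shows open. The first coins of the sites form an ordinary percolation configuration. By induction along the path, the exploration records any open path of that configuration from its starting site, provided that it tests all forward neighbours of each recorded site of the path before the last.

Let $\Gamma_u$ be the set of sites reached from an open $(u,0)$ by open paths in which all nodes, except possibly the last, are good. We claim that there is $\kappa>0$ such that
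\begin{equation}\label{moment}
\E\,e^{2\kappa|\Gamma_u|}\le C ,
\end{equation}
with $\kappa$ and $C$ independent of $u$, of the network and of $\eta$. We explore $\Gamma_u$ by a branching process with fresh coins. An individual at a good node follows open paths along kept edges for $J$ steps, stopping at bad nodes. The sites found, including its own, form its {\it packet}. It also tests the far ends of the shortcuts of the good sites in generations $0,\dots,J-1$ of the packet. Its children are the sites found open in these tests and the sites in generation $J$ of the packet. An individual at a bad node has a packet of one site and no children. By the remark, the packets cover $\Gamma_u$.

The number $X$ of children of an individual at a good node $v$ has mean at most $f(v)\le1-\epsilon$. Both $X$ and the packet size $P$ are dominated by the population, up to generation $J$, of a branching process with binomial $(3K,r)$ offspring. They therefore have uniformly bounded exponential moments. For a small fixed $\theta>0$ and $\kappa=\theta^2$, every individual satisfies
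\[
\E\,e^{\theta(X-1)+2\kappa P}\le1-\epsilon\theta+C\theta^2\le1 .
\]
Process the individuals one at a time. The exponential of $\theta$ times the number waiting, plus $2\kappa$ times the accumulated packet size, is a supermartingale starting at $e^\theta$. Fatou's lemma gives (\ref{moment}).

We now rebuild the full cluster from these pieces. For each site $(u,t)$, $t\ge1$, take independently a copy of $\Gamma_u$ shifted to time $t$ with probability $r$, and the empty set otherwise. Start with a copy of $\Gamma_o$ at time $0$. Whenever a copy in use contains a site $(v,t)$ with $v$ bad, use the copies at $(u,t+1)$ for all neighbours $u$ of $v$. By the remark, the number $H'$ of time levels occupied by the copies in use stochastically dominates $H$.

To bound $H'$ we compare this process with a reversible Markov chain in continuous time. Obtaining reversibility by forbidding deaths that disconnect a configuration is the mechanism of Puha's modified contact process on a tree \cite{Puha}. Here we apply it to whole clusters, by truncating a family of independent queues \cite{Kelly}.

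A {\it type} $\omega$ is a possible value of some $\Gamma_u$. We call $u$ its start and write $P_\omega=\Prob(\Gamma_u=\omega)$. Put $\lambda=-\ln(1-r)\le C/K$. Items of type $\omega$ arrive as a Poisson process of rate
\[
\nu_\omega=\lambda P_\omega\,e^{\kappa(|\omega|+1)} .
\]
For a finite multiset $\mathbf m=(m_\omega)$ of items, let $R(\mathbf m)$ consist of $o$ and of all neighbours of the bad nodes occurring in its items. Call $\mathbf m$ {\it admissible} if it can be built from the empty multiset by adding items one at a time, each with its start in the current set $R$. In state $\mathbf m$, an arrival is accepted if its start lies in $R(\mathbf m)$, which is equivalent to the enlarged multiset being admissible. Each item has a Poisson clock of rate $\kappa$. When the clock rings, the item is removed if the remaining multiset is admissible.

This chain is irreducible on the admissible multisets, and its total arrival rate is bounded by (\ref{moment}). It satisfies detailed balance with the weights
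\[
\pi(\mathbf m)=\prod_\omega\frac{(\nu_\omega/\kappa)^{m_\omega}}{m_\omega!}.
\]
Let $\Xi$ be their sum, which we show below to be finite. Let $\nu^o$ be the total arrival rate of types with start $o$. The empty state has stationary probability $1/\Xi$ and mean holding time $1/\nu^o$. An excursion away from it therefore has mean duration $(\Xi-1)/\nu^o$.

Call an arrival {\it long} if its clock first rings after a time greater than $|\omega|+1$. Long arrivals of type $\omega$ have rate $\lambda P_\omega$. So an excursion begins with a long arrival with probability $\lambda/\nu^o$, and its type is then distributed as $\Gamma_o$. In that case take this moment as time $0$. As the copy at $(u,t)$, take the type of the first long arrival with start $u$ during $(t-1,t]$. Such an arrival exists with probability $1-e^{-\lambda}=r$, so the copies have the required joint law.

If this arrival is accepted, the item is present throughout $[t,t+|\omega|]$. That interval contains $[t',t'+1]$ for every site $(v,t')$ of the copy. If $v$ is bad, all arrivals at neighbours of $v$ during $(t',t'+1]$ are then accepted. By induction every nonempty copy in use is accepted, and the excursion lasts at least $H'$. Hence
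\begin{equation}\label{busy}
\E[H\mid\text{network}]\le(\Xi-1)/\lambda .
\end{equation}

To estimate $\Xi$, take independent Poisson numbers of items of all types, with means $e^{\kappa|\omega|}\nu_\omega/\kappa$. By (\ref{moment}), the total mean $\Lambda_u$ of the types with start $u$ is at most $C\lambda$. Starting from nothing, repeatedly collect all items whose start lies in the current set $R$. The result is a given admissible $\mathbf m$ exactly when the Poisson numbers agree with $\mathbf m$ for all types with start in $R(\mathbf m)$. The result is nonempty with probability $1-e^{-\Lambda_o}$. Writing $\|\mathbf m\|=\sum_\omega m_\omega|\omega|$, we get
\begin{equation}\label{poisson}
\sum_{\mathbf m\ne\emptyset}\pi(\mathbf m)\exp\Big(\kappa\|\mathbf m\|-\sum_{u\in R(\mathbf m)}\Lambda_u\Big)\le1-e^{-\Lambda_o}\le C\lambda .
\end{equation}
The nodes occurring in a nonempty admissible $\mathbf m$ form a connected set $U\ni o$ with $|U|\le\|\mathbf m\|$. The degree bound for bad nodes gives $|R(\mathbf m)|\le1+CKg(U)$, and so
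\[
\sum_{u\in R(\mathbf m)}\Lambda_u\le C_1\,(1+\ell+\eta\|\mathbf m\|),
\]
where $C_1$ does not depend on $\eta$. Choose $\eta=\kappa/C_1$. Then (\ref{poisson}) gives $\Xi-1\le C\lambda e^{C_1\ell}$, and (\ref{busy}) gives $\E[H\mid\text{network}]\le Ce^{C_1\ell}$. Averaging with (\ref{sparse}), for $\sqrt K\ge C_1$, we obtain (\ref{goal}). This proves (C).

\medskip
We can now compare with the empirical law (\ref{fit}). Equation (\ref{limit}) establishes the scaling $r_c\sim1/K$, and (A) establishes, in this limit, the observation of \cite{Reyes} that disorder favours activity. Equation (\ref{loss}) shows why the mean field value fails however large $K$ is. Excited nodes with a common parent share a finite fraction of their neighbours, and a shared neighbour is given only one chance of being excited. The smallest such event involves four kept edges, which explains the exponent in (\ref{series}). In the variable of (\ref{fit}) we have
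\[
a_c-1\sim\frac1{3x^4}\qquad(x\to\infty).
\]
A stretched exponential approaches its limit faster than any power of $x$, so it cannot be the limiting frontier. This does not deny that (\ref{fit}) is a useful fit for the sizes simulated: our statements are asymptotic in $K$, and we have not estimated the corrections at small $K$.

A drift of the frontier proportional to $\ln T$, where $T$ is the observation time, was interpreted in \cite{Reyes} as glassy behaviour. At large $K$ and $M$ there is no such drift in the window $M\ll T\le e^{cM}$. By (B) and (C), the probability of being active at such a time tends to $1$ for fixed $a>a_c$ and to $0$ for fixed $a<a_c$.

For weak disorder, (\ref{sandwich}) reduces the shape of the frontier to a property of the ordered system. Suppose that $\chi_0(a)\sim A(a_0-a)^{-\gamma}$ with $\gamma>1$, which is expected but which we do not prove. Then (\ref{sandwich}) gives $a_0-a_c\sim(Aa_0p)^{1/\gamma}$, a shift of the kind predicted in \cite{Hastings}. The directed percolation value $\gamma\approx2.278$ \cite{Jensen} would give the exponent $0.439$.

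In summary, at large coordination number the GH model on a WS network operates at its transition when $a=rK$ satisfies $ap\,\chi(a,p)=1$. The lifetime of the activity is at most linear in $N/K$ on one side of this frontier, and at least exponential on the other, where $KF_t$ settles at the value $a\Theta$ given by (\ref{state}). The frontier moves strictly downwards with disorder, and it approaches the mean field value as the fourth power of the fraction of edges that are not rewired.

\end{document}
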